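\documentclass[oneside,a4paper,leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}

\begin{document}
\title[converse of the Margulis lemma]{A converse to the Margulis lemma and non-central torsion on Alexandrov spaces}
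\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which families of groups are fundamental groups of almost nonnegatively curved Alexandrov spaces of bounded dimension. They are exactly the families whose members have nilpotent subgroups of bounded index, class and number of generators. Thus the generalized Margulis lemma is the only restriction. The spaces are quotients of infranilmanifolds by one involution, and they lead to the following results:

(1) The torsion in the center conjecture of Kapovitch, Petrunin and Tuschmann is false for Alexandrov spaces. Every finite Heisenberg group $H(\Z/p)$ is the fundamental group of an almost nonnegatively curved Alexandrov $8$-space.

(2) Every $H(\Z/p)$ is also the fundamental group of a closed almost Ricci-flat $8$-manifold, whose curvature tensor is moreover arbitrarily small in $L^q$, $q<2$.
\end{abstract}
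\maketitle

\section{Introduction}

The purpose of this paper is to prove a converse to the Margulis lemma on Alexandrov spaces. We say that a group is of {\it type $l$} if it has a subgroup of index $\le l$ that is nilpotent of class $\le l$ and is generated by at most $l$ elements. A compact space $X$ is an {\it almost nonnegatively curved Alexandrov space} if for every $\epsilon>0$ it carries a finite-dimensional Alexandrov metric with curvature $\ge-\epsilon$ and diameter $\le 1$. We call $X$ an {\it almost flat orbifold} if these metrics can be taken to be Riemannian orbifold metrics with $|\sec|\le\epsilon$. Throughout, $\pi_1(X)$ is the ordinary fundamental group of the topological space $X$.

\begin{theorem}[Converse of the Margulis lemma]\label{thm-main}
For a family $\mathcal G$ of groups, the following are equivalent.
\begin{enumerate}
\item[(a)] There is $n$ such that every member of $\mathcal G$ is the fundamental group of an almost nonnegatively curved Alexandrov space of dimension $\le n$.
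\item[(b)] There is $l$ such that every member of $\mathcal G$ is of type $l$.
\item[(c)] There is $n$ such that every member of $\mathcal G$ is the fundamental group of an almost flat orbifold of dimension $\le n$, which has no boundary as an Alexandrov space.
\end{enumerate}
\end{theorem}

The implication (a)$\Rightarrow$(b) is the generalized Margulis lemma. Fukaya-Yamaguchi \cite{FY92} showed that an almost nonnegatively curved manifold has a virtually nilpotent fundamental group, and Kapovitch-Petrunin-Tuschmann \cite{KPT10} bounded the index by the dimension. The corresponding theorems for Alexandrov spaces are due to Yamaguchi \cite{Ya96} and Xu-Yao \cite{XY19}. The index bound under a lower Ricci curvature bound is due to Kapovitch-Wilking \cite{KW11}, and it was extended to RCD spaces in \cite{DSZZ}.

What is new is (b)$\Rightarrow$(c), and the point is the bound on the dimension. A single finite group is easy to realize, since it acts freely on some $\mathrm{SU}(m)$, but then $m$ depends on the group. In a fixed dimension, a lower sectional curvature bound is expected to impose much more than nilpotency. Fukaya-Yamaguchi \cite{FY92} conjectured that the fundamental group of a nonnegatively curved $n$-manifold has an abelian subgroup of index $\le C(n)$. This would follow from the {\it torsion in the center conjecture} \cite[Main Conjecture 6.1.2]{KPT10}: the fundamental group of an almost nonnegatively curved $n$-manifold has a nilpotent subgroup of index $\le C(n)$ whose torsion is central, or at least commutative. It is also conjectured in \cite[\S6.1]{KPT10} that a subgroup of finite index acts trivially on $\pi_2$. There are positive results for towers of bundles \cite{KPT18} and under symmetry assumptions \cite{Wie26}. For positive Ricci curvature, Bru\`e-Naber-Semola \cite{BNS25} showed that there need not be an abelian subgroup of bounded index.

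The Margulis lemma passes from manifolds to Alexandrov spaces, but the conjectures of \cite{KPT10} do not. For a commutative ring $R$, let $H(R)$ be the Heisenberg group of unipotent upper triangular $3\times3$ matrices over $R$.

\begin{corollary}\label{cor-examples}
Let $p$ be any prime. There are almost flat orbifolds $X^8$, $X^6$, $X^4$ of the indicated dimensions such that
\begin{enumerate}
\item $\pi_1(X^8)=H(\Z/p)$, a finite group with no abelian subgroup of index $<p$;
\item every subgroup of index $<p$ in $\pi_1(X^6)=(\Z/p)^2\rtimes\Z$ has a torsion element outside its center;
\item $\pi_1(X^4)=\Z$ acts faithfully on $\pi_2(X^4)\otimes\Q$.
\end{enumerate}
\end{corollary}

\begin{remark}\label{rem-open}
These spaces are not manifolds. We do not settle the conjectures of \cite{FY92} and \cite{KPT10} for Riemannian manifolds, nor the Fukaya-Yamaguchi conjecture for Alexandrov spaces of curvature $\ge0$. Corollary \ref{cor-examples} does show that the torsion in the center conjecture cannot be proved only with tools valid on all Alexandrov spaces, such as the fibration theorem and the gradient push used in \cite{XY19}.
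\end{remark}

Theorem \ref{thm-main} is derived from the following statement, in which the dimension bound does not depend on the subgroup $K$. The rank of a finitely generated nilpotent group means its Hirsch length.

\begin{theorem}[Realization of quotients]\label{thm-quotient}
Let $\Gamma$ be a finitely generated torsion-free group with a normal nilpotent subgroup $\Gamma_0$ of finite index, of class $\le c$ and rank $h$. Let $K\ne\{1\}$ be a normal subgroup of $\Gamma$ contained in $\Gamma_0$. Then there is an almost flat orbifold $X$ without boundary, the quotient of an infranilmanifold by an involution, such that
$$\pi_1(X)\cong\Gamma/K,\qquad \dim X\le (c+1)h+1.$$
\end{theorem}

The singularities of $X^8$ can be resolved without changing the fundamental group, while keeping a two-sided bound on the Ricci curvature. This gives a Riemannian result.

\begin{theorem}[Almost Ricci-flat manifolds]\label{thm-ricci}
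For every integer $p\ge2$ there is a closed $8$-manifold $M_p$ with $\pi_1(M_p)\cong H(\Z/p)$ that has the following property. For any $\epsilon>0$ and $1\le q<2$, it admits a metric with
$$\diam M_p=1,\qquad |\Ric|\le\epsilon,\qquad \frac1{\vol M_p}\int_{M_p}|\Rm|^q\le\epsilon .$$
\end{theorem}

\begin{remark}
The closest earlier work is \cite{BNS25}, where finite Heisenberg groups also provide the counterexamples. The metrics there have positive Ricci curvature and come from a different construction. Ours are not claimed to have $\Ric\ge0$, but their Ricci curvature tends to zero from both sides. If the curvature tensor is small pointwise, then the fundamental group is torsion-free by the Gromov-Ruh theorem \cite{Gr78}, \cite{Ruh82}.
\end{remark}

\begin{remark}
By \cite{KW11} and Theorem \ref{thm-main}, the fundamental group of any closed $n$-manifold of almost nonnegative Ricci curvature is also that of an almost nonnegatively curved Alexandrov space, whose dimension is bounded in terms of $n$.
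\end{remark}

We now describe the ideas of the proofs. If a group $G$ acts properly on a simply connected manifold, then by Armstrong's theorem \cite{Ar68} the fundamental group of the quotient is obtained from $G$ by killing the elements with fixed points. Panov-Petrunin \cite{PP12} used this to realize all finitely presented groups by hyperbolic orbifolds. Here we need a virtually nilpotent group $G\supset\Gamma$ of bounded rank, in which killing the torsion kills $K$ and nothing else in $\Gamma$. We view $\Gamma$ as the constant sequences $\Z\to\Gamma$, and adjoin the sequences $t\mapsto k^t$ $(k\in K)$ and the reflections of $\Z$ in $0$ and in $1$. The first reflection inverts $k^t$ and the second inverts $k^{t-1}$, so that $k$ is a product of four involutions. On the other hand, evaluation at the center of a reflection shows that every involution is trivial in $\Gamma/K$. The rank is bounded because all sequences that arise are polynomials of degree $\le c$. This last fact is classical, going back to Hall, Petresco and Lazard; see \cite{Le98}.

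For $\Gamma=H(\Z)$ and $K$ of finite index, the singular set has codimension four and its normal bundle has a parallel complex structure. Theorem \ref{thm-ricci} then follows by the Kummer construction (cf.\ \cite{Jo00}), that is, by gluing in Eguchi-Hanson spaces.

The paper is organized as follows. In Section 2 we reduce Theorem \ref{thm-main} to Theorem \ref{thm-quotient} and recall the orbifold of a virtually nilpotent group. Theorem \ref{thm-quotient} is proved in Section 3, Corollary \ref{cor-examples} in Section 4, and Theorem \ref{thm-ricci} in Section 5.

\section{Fundamental groups of almost flat orbifolds}

\subsection{Proof of Theorem \ref{thm-main}}

We use the Margulis lemma in a form that also bounds the class. Recall that generators $b_1,\dots,b_m$ of a group form a {\it nilpotent basis} of length $m$ if $[b_i,b_j]\in\langle b_1,\dots,b_{i-1}\rangle$ for $i<j$. Such a group is nilpotent of class $\le m$. An Alexandrov $n$-space with curvature $\ge-1$ is an $\mathrm{RCD}(1-n,n)$ space (\cite{Pe11}, \cite{ZZ10}), so the following is a special case of the main theorem of \cite{DSZZ}.

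\begin{theorem}[\cite{DSZZ}, cf.\ \cite{XY19}]\label{thm-margulis}
There are $\epsilon(n),w(n)>0$ such that if $X$ is an Alexandrov $n$-space with curvature $\ge-1$ and diameter $<\epsilon(n)$, then $\pi_1(X)$ has a subgroup of index $\le w(n)$ with a nilpotent basis of length $\le n$.
\end{theorem}

\begin{lemma}\label{lem-present}
For each $l\ge 1$ there is $h(l)$ such that any group $Q$ of type $l$ is isomorphic to $\Gamma/K$, where $\Gamma,\Gamma_0,K$ are as in Theorem \ref{thm-quotient} with $c=l$ and $h\le h(l)$.
\end{lemma}

\begin{proof}
The normal core $Q_0$ of the given nilpotent subgroup has class $\le l$ and index $m\le l!$. The group $Q$ is generated by the $l$ given generators and a set of coset representatives, one of which we take to be the identity. So there is an epimorphism $F\to Q$ from a free group of rank $2l$ that sends one free generator to $1$.

The preimage $R$ of $Q_0$ is free of rank $1+m(2l-1)$. Let $R=R_1\supset R_2\supset\cdots$ be its lower central series, and put
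$$\Gamma=F/R_{l+1},\qquad \Gamma_0=R/R_{l+1},\qquad K=\ker(\Gamma\to Q).$$
Then $\Gamma_0$ is a free nilpotent group. Hence it is torsion-free, and its rank is bounded in terms of $l$. Moreover $K\subset\Gamma_0$, and $K\neq\{1\}$ because no free generator lies in $R_{l+1}\subset[F,F]$.

That $\Gamma$ is torsion-free is well known, and we recall the argument. Suppose $x\in F$ and $x^j\in R_{l+1}$ for some $j\ge1$. The group $E=\langle x,R\rangle$ is free and $x^j\in[E,E]$, so $x\in[E,E]$. Since $E/R$ is cyclic, $[E,E]\subset R$. Thus $x$ represents a torsion element of $\Gamma_0$, which must be trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
The implication (c)$\Rightarrow$(a) is clear. A space as in (a) carries, after rescaling, metrics with curvature $\ge-1$ and arbitrarily small diameter. So (a)$\Rightarrow$(b) follows from Theorem \ref{thm-margulis}. Finally, Lemma \ref{lem-present} and Theorem \ref{thm-quotient} give (b)$\Rightarrow$(c) with $n=(l+1)h(l)+1$.
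\end{proof}

\subsection{The orbifold of a virtually nilpotent group}

Let $\Lambda$ be a finitely generated torsion-free nilpotent group. By Malcev's theorem (see \cite[Chapter II]{Ra72}), $\Lambda$ is a cocompact lattice in a simply connected nilpotent Lie group $N$ of dimension $\rank\Lambda$, and automorphisms of $\Lambda$ extend uniquely to $N$. Let $\fn$ be the Lie algebra of $N$. We also need the following result.

\begin{theorem}[\cite{Ar68}]\label{thm-armstrong}
If $G$ acts properly discontinuously on a simply connected manifold $N$, then $\pi_1(G\backslash N)$ is the quotient of $G$ by the subgroup generated by all elements that have a fixed point.
\end{theorem}

The next lemma collects standard facts. The metrics in it are Gromov's \cite{Gr78}.

\begin{lemma}\label{lem-orbifold}
Let $G$ contain $\Lambda$ as a normal subgroup of finite index. Then the left translation action of $\Lambda$ extends to a properly discontinuous affine action of $G$ on $N$, such that
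\begin{enumerate}
\item $X=G\backslash N$ is an almost flat orbifold;
\item every $\iota\in G$ of order two has a fixed point, and its action on $N$ is smoothly conjugate to the linear map $\Ad_\iota$ of $\fn$;
\item if all nontrivial torsion elements of $G$ have order two, then $\pi_1(X)\cong G/G_{\rm tor}$, where $G_{\rm tor}$ is the subgroup they generate.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Phi=G/\Lambda$. Conjugation by $G$ extends from $\Lambda$ to $N$, so $G$ embeds in
$$(N\rtimes G)/\{(\lambda^{-1},\lambda):\lambda\in\Lambda\},$$
which contains $N$ as a normal subgroup with quotient $\Phi$. The second cohomology of a finite group with coefficients in a real vector space vanishes. By induction on the class of $N$ this extension splits, and so $G\subset N\rtimes\Phi$. Let $(a,\varphi)$ act on $N$ by $x\mapsto a\varphi(x)$. Since $\Lambda$ is a cocompact lattice of finite index in $G$, the action of $G$ is properly discontinuous and cocompact.

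(1) Fix a $\Phi$-invariant inner product on $\fn$. Let $V_i$ be the orthogonal complement of the $(i+1)$-th term of the lower central series in the $i$-th term. For $0<\epsilon<1$, multiply lengths in $V_i$ by $\epsilon^{2i-1}$. The resulting left-invariant metric on $N$ is $G$-invariant. The component of $[V_i,V_j]$ in $V_m$ vanishes unless $m\ge i+j$, and its structure constants in an orthonormal basis are multiplied by $\epsilon^{2(m-i-j)+1}\le\epsilon$. Hence $|\sec|\le C\epsilon^2$ and $\diam X\le C\epsilon$, with $C$ independent of $\epsilon$. The quotient $X$ is an Alexandrov space with the same lower curvature bound \cite{BGP92}.

(2) If $\iota=(a,\varphi)$, then $\varphi(a)=a^{-1}$, and so $\iota$ fixes $x=\exp(\frac12\log a)$. We have $\iota(\exp(v)x)=\exp(\Ad_\iota v)x$ for all $v\in\fn$.

(3) Stabilizers are finite. By (2), the elements with fixed points are therefore exactly the torsion elements, and Theorem \ref{thm-armstrong} applies.
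\end{proof}

\section{Proof of Theorem \ref{thm-quotient}}\label{sec-quotient}

\subsection{A group of polynomial sequences}

Let $\Gamma^{\Z}$ be the group of all maps $\Z\to\Gamma$ under pointwise multiplication, and identify $\Gamma$ with the constant maps. For $k\in K$ put $u_k(t)=k^t$. Define
$$\Delta=\langle\Gamma,\ u_k\ (k\in K)\rangle,\qquad \Delta_0=\langle\Gamma_0,\ u_k\ (k\in K)\rangle .$$
These groups are torsion-free, since $\Gamma^\Z$ is. For $\gamma\in\Gamma$ we have $\gamma u_k\gamma^{-1}=u_{\gamma k\gamma^{-1}}$. Hence $\Delta_0$ is normal in $\Delta=\Delta_0\Gamma$. It consists of the $\Gamma_0$-valued members of $\Delta$, and $\Delta/\Delta_0\cong\Gamma/\Gamma_0$. Furthermore,
\begin{equation}\label{eq-constant}
f(t)K=f(0)K\qquad\text{for all } f\in\Delta,\ t\in\Z,
\end{equation}
because this holds for the generators.

For $j\in\Z$ let $\rho_j(t)=2j-t$, and let $D=\langle\rho_0,\rho_1\rangle$. This infinite dihedral group consists of the powers of $\sigma=\rho_1\rho_0:t\mapsto t+2$ and the reflections $\rho_j=\sigma^j\rho_0$. Note that every reflection in $D$ fixes an integer. The group $D$ acts on $\Gamma^\Z$ by $d(f)=f\circ d^{-1}$. It fixes the constants, and
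\begin{equation}\label{eq-reflect}
\rho_0(u_k)=u_k^{-1},\qquad \rho_1(u_kk^{-1})=(u_kk^{-1})^{-1}.
\end{equation}
So $D$ preserves $\Delta$ and $\Delta_0$, and we may define
$$G=\Delta\rtimes D,\qquad \Lambda=\Delta_0\rtimes\langle\sigma\rangle .$$
Since $G/\Delta_0\cong(\Gamma/\Gamma_0)\times D$, the subgroup $\Lambda$ is normal and has finite index in $G$. It is torsion-free.

Let $\fg$ be the rational Lie algebra of $\Gamma_0$, so that $\Gamma_0\subset\exp\fg$ and $\dim\fg=h$. Put $\fg_0=\fg_1=\fg$ and $\fg_{i+1}=[\fg,\fg_i]$ for $i\ge1$. Since $[\fg_i,\fg_j]\subset\fg_{i+j}$ and $\fg_{c+1}=0$, the space
\begin{equation}\label{eq-p}
\fp=\fg_0\oplus t\,\fg_1\oplus\dots\oplus t^c\fg_c\subset\fg[t]
\end{equation}
is a Lie algebra under the pointwise bracket. It is preserved by the derivation $\partial=d/dt$.

\begin{lemma}\label{lem-nilpotent}
The Lie algebra $\fp\rtimes\Q\partial$ is nilpotent, and $\Lambda$ is a finitely generated subgroup of $\exp(\fp\rtimes\Q\partial)$. In particular, $\Lambda$ is nilpotent and
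$$\rank\Lambda\le\dim\fp+1\le(c+1)h+1.$$
\end{lemma}

\begin{proof}
The subspaces $\fp\cap\fg_i[t]$ $(1\le i\le c+1)$ are ideals of $\fp\rtimes\Q\partial$. On their successive quotients $\fp$ acts trivially and $\partial$ acts nilpotently. This proves the first claim.

A polynomial $v\in\fp$ determines the sequence $t\mapsto\exp v(t)$, and is determined by it. By the Baker-Campbell-Hausdorff formula, the product in $\exp\fp$ corresponds to the pointwise product of sequences. A constant $\gamma\in\Gamma_0$ comes from $\log\gamma\in\fp$, and $u_k$ comes from $t\log k\in\fp$. Thus $\Delta_0\subset\exp\fp$. A polynomial of degree $\le c$ is determined by its values at $t=0,\dots,c$, so evaluation at these points embeds $\Delta_0$ into $\Gamma_0^{\,c+1}$. Subgroups of a finitely generated nilpotent group are finitely generated. Hence $\Delta_0$ is finitely generated, and so is $\Lambda$.

Finally, $\sigma$ acts on $\fp$ by $v(t)\mapsto v(t-2)$, which is $e^{-2\partial}$. So $\sigma\mapsto\exp(-2\partial)$ extends the inclusion of $\Delta_0$ to an embedding of $\Lambda$.
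\end{proof}

In particular, the Lie algebra $\fn$ associated to $\Lambda$ is the real span of $\log\Lambda$ in $(\fp\rtimes\Q\partial)\otimes\R$.

\subsection{The torsion of $G$}

\begin{lemma}\label{lem-torsion}
Every nontrivial torsion element of $G$ has order two, and is of the form $f\rho_j$ with $f\in\Delta_0$ and $f(j)=1$.
\end{lemma}

\begin{proof}
The subgroup $\Delta\rtimes\langle\sigma\rangle$ is torsion-free, so the element is $f\rho_j$ for some $f\in\Delta$ and $j\in\Z$. Its square $f\cdot\rho_j(f)$ is a torsion element of $\Delta$, and hence is trivial. Evaluating at $t=j$ gives $f(j)^2=1$. Since $\Gamma$ is torsion-free, $f(j)=1$. By (\ref{eq-constant}), $f$ takes values in $K\subset\Gamma_0$, so $f\in\Delta_0$.
\end{proof}

\begin{proposition}\label{prop-kill}
$G/G_{\rm tor}\cong\Gamma/K$.
\end{proposition}

\begin{proof}
By (\ref{eq-constant}), the homomorphism $f\mapsto f(0)K$ on $\Delta$ is $D$-invariant. So it extends to a homomorphism $G\to\Gamma/K$ that is trivial on $D$. By Lemma \ref{lem-torsion} and (\ref{eq-constant}), it kills all torsion elements. It therefore induces
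$$\psi:G/G_{\rm tor}\to\Gamma/K .$$

By (\ref{eq-reflect}), for every $k\in K$ the four elements
$$\rho_0,\qquad \rho_1,\qquad u_k\rho_0,\qquad u_kk^{-1}\rho_1$$
have order two. Thus $G_{\rm tor}$ contains $D$, every $u_k$, and every $k\in K$. Since $G$ is generated by $\Gamma$, $D$ and the $u_k$, the inclusion of the constants induces an epimorphism $\Gamma/K\to G/G_{\rm tor}$. Its composition with $\psi$ is the identity of $\Gamma/K$, so it is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-quotient}]
By Lemmas \ref{lem-orbifold} and \ref{lem-nilpotent}, $X=G\backslash N$ is an almost flat orbifold of dimension $\rank\Lambda\le(c+1)h+1$. By Lemma \ref{lem-torsion}, Lemma \ref{lem-orbifold}(3) and Proposition \ref{prop-kill}, $\pi_1(X)\cong\Gamma/K$. The subgroup $\Delta\rtimes\langle\sigma\rangle$ is torsion-free of index two. Its quotient is an infranilmanifold $Y$, and $X$ is the quotient of $Y$ by an involution.

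It remains to see that $X$ has no boundary. By Lemma \ref{lem-torsion}, every involution $\iota$ of $G$ lies in $\Lambda\rho_0$. Since $\Lambda$ acts trivially on the lower central quotients of $\fn$, the maps $\Ad_\iota$ and $\Ad_{\rho_0}$ have the same eigenvalues. The $(-1)$-eigenspace of $\Ad_{\rho_0}$ contains $\partial$ and all $t\log k$ $(k\in K)$. By Lemma \ref{lem-orbifold}(2), the fixed set of $\iota$ has codimension at least $1+\rank K\ge2$.
\end{proof}

\begin{remark}
The last count explains why the construction gives no counterexample among manifolds. The quotient $X$ is a topological manifold only if the fixed sets have codimension two. In that case $K$ is an infinite cyclic normal subgroup of the nilpotent group $\Gamma_0$, and hence is central in $\Gamma_0$.
\end{remark}

\begin{remark}
Let $\Z/2$ act on $Y$ by the involution and on a circle $S^1_r$ of radius $r$ by a half turn. Then $(Y\times S^1_r)/(\Z/2)$ converges to $X$ as $r\to0$. So $X$ is a Gromov-Hausdorff limit of manifolds of one dimension higher with the same two-sided curvature bound, although the fundamental groups of these manifolds are torsion-free.
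\end{remark}

\section{Proof of Corollary \ref{cor-examples}}\label{sec-examples}

Part (3) is a special case of the following observation.

\begin{proposition}\label{prop-pi2}
Let a finitely generated torsion-free nilpotent group $\Gamma$ of rank $h$ act unipotently on $V=\Z^m$. Then there is an almost flat orbifold $X$ of dimension $h+m+1$ such that $\pi_1(X)=\Gamma$, and the $\Gamma$-module $\pi_2(X)\otimes\Q$ has $V\otimes\Q$ as a direct summand.
\end{proposition}

\begin{proof}
Let $W=V\oplus\Z$, with $\Gamma$ acting trivially on $\Z$. Then $W\rtimes\Gamma$ is torsion-free and nilpotent. Its nilmanifold is a bundle over the nilmanifold of $\Gamma$, with fiber $T=(W\otimes\R)/W$. Let $X$ be the quotient by the automorphism that is $-1$ on $W$ and the identity on $\Gamma$. It is almost flat by Lemma \ref{lem-orbifold}(1).

The space $X$ is a bundle with aspherical base and fiber $T/\{\pm1\}$. This fiber is simply connected by Theorem \ref{thm-armstrong}, because $W\rtimes\{\pm1\}$ is generated by point reflections. Hence $\pi_1(X)=\Gamma$, and by the Hurewicz theorem
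$$\pi_2(X)\otimes\Q=H_2(T/\{\pm1\};\Q)={\textstyle\bigwedge^2}W\otimes\Q=\bigl({\textstyle\bigwedge^2}V\oplus V\bigr)\otimes\Q$$
as $\Gamma$-modules.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-examples}]
For (1) and (2) we apply Section \ref{sec-quotient} to $\Gamma=\Gamma_0=H(\Z)$. Let $a,b$ be the standard generators and $z=[a,b]$. The Lie algebra $\fg$ has a basis $A,B,Z$ with $[A,B]=Z$. By (\ref{eq-p}), $\fp$ has the basis
\begin{equation}\label{eq-basis}
A_i=t^iA,\quad B_i=t^iB\quad(i=0,1),\qquad Z_i=t^iZ\quad(i=0,1,2).
\end{equation}

(1) Let $K$ be the kernel of $H(\Z)\to H(\Z/p)$. Since $\log K$ spans $\fg$, the Lie algebra of $\Delta_0$ contains $\fg$, $t\fg$ and $[A_1,B_1]=Z_2$. So it equals $\fp$, and $\dim X=8$.

(2) Let $K=\langle b^p,z^p\rangle\cong\Z^2$, which is normal in $H(\Z)$. Since $K$ is abelian, $u_ku_{k'}=u_{kk'}$. Thus $\Delta_0\cong K\rtimes\Gamma$ has rank $5$, and $\dim X=6$.

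In both cases, a subgroup of index $<p$ in $\Gamma/K$ contains $a^i$ and $b^j$ for some $0<i,j<p$. The element $b^j$ has finite order, and $[a^i,b^j]=z^{ij}\neq1$ because $p$ is prime.

(3) Apply Proposition \ref{prop-pi2} to a nontrivial unipotent action of $\Z$ on $\Z^2$.
\end{proof}

\section{Almost Ricci-flat manifolds}

\subsection{Proof of Theorem \ref{thm-ricci}}

Let $K$ be the kernel of $H(\Z)\to H(\Z/p)$, where $p\ge2$ need not be prime. As in Section \ref{sec-examples}, $\fn$ has the basis (\ref{eq-basis}) together with $\partial$. The nonzero brackets are
\begin{equation}\label{eq-brackets}
\begin{gathered}
{}[A_i,B_j]=Z_{i+j},\qquad [\partial,A_1]=A_0,\qquad[\partial,B_1]=B_0,\\
[\partial,Z_1]=Z_0,\qquad[\partial,Z_2]=2Z_1 .
\end{gathered}
\end{equation}
We have $G=\Lambda\rtimes\langle\rho\rangle$, where $\rho=\rho_0$ acts on $N$ as the automorphism whose $(\pm1)$-eigenspaces are
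$$\fn^+=\operatorname{span}\{A_0,B_0,Z_0,Z_2\},\qquad \fn^-=\operatorname{span}\{\partial,A_1,B_1,Z_1\}.$$
Let $g$ be the left-invariant metric on $N$ for which this basis is orthonormal. It is $\rho$-invariant, so the fixed set $N^+=\exp\fn^+$ is totally geodesic. Left translation identifies the normal bundle of $N^+$ with $N^+\times\fn^-$. By the normal exponential map, a thin tube around $N^+$ in $N/\langle\rho\rangle$ is identified with
$$N^+\times C_r,\qquad C_r=\{y\in\fn^-:|y|<r\}/\{\pm1\},$$
where $N^+$ acts isometrically by left translation on the first factor. These data do not depend on $p$. In this section $C$ denotes an absolute constant.

Write $(e_0,e_1,e_2,e_3)=(\partial,A_1,B_1,Z_1)$, and identify $\fn^-$ with $\mathbb C^2$ by the complex structure
$$Je_0=e_3,\qquad Je_1=e_2 .$$
Let $E\to\mathbb C^2/\{\pm1\}$ be the blow-up of the origin, and let $E_r$ be the preimage of $C_r$. Then $E_r$ is a disk bundle over $S^2$, so it is simply connected.

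\begin{proposition}\label{prop-resolve}
For all small $s>0$ there are an $N^+$-invariant metric $g_s$ on $N^+\times E_{5s}$ and a metric $k_s$ on $E_{5s}$ such that
\begin{enumerate}
\item $g_s=g$ where $|y|\ge4s$, and each fiber $\{x\}\times E_{5s}$ has diameter $\le Cs$;
\item $|\Ric(g_s)|\le C$ and $|\Rm(g_s)|\le C(1+|\Rm(k_s)|)$;
\item the volume form of $g_s$ is at most $C$ times that of $g|_{N^+}+k_s$, and $\int_{E_{5s}}|\Rm(k_s)|^q\to0$ as $s\to0$, for every $1\le q<2$.
\end{enumerate}
\end{proposition}

We first show how Theorem \ref{thm-ricci} follows from this.

\begin{proof}[Proof of Theorem \ref{thm-ricci}]
By (\ref{eq-brackets}), the degrees
$$\deg\partial=1,\qquad \deg A_i=\deg B_i=2-i,\qquad\deg Z_i=4-i$$
define a positive grading of $\fn$. For $0<\lambda\le1$ let $\delta_\lambda$ be the automorphism of $N$ that multiplies the part of degree $d$ by $\lambda^d$. It commutes with $\rho$ and is $\lambda$-Lipschitz. So
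$$X_\lambda=(\delta_\lambda(\Lambda)\rtimes\langle\rho\rangle)\backslash(N,g)$$
is diffeomorphic to $X=G\backslash N$ as an orbifold, and $\diam X_\lambda\to0$ as $\lambda\to0$.

The stabilizer of a point $x\in N$ in $N\rtimes\langle\rho\rangle$ is generated by the involution $x\rho x^{-1}$, whose fixed set is $xN^+$. The stabilizer of the set $N^+$ is $N^+\times\langle\rho\rangle$. Hence the singular set of $X_\lambda$ is a finite disjoint union of closed manifolds $S=\Lambda_S\backslash N^+$, where $\Lambda_S$ is a lattice in $N^+$. For $s$ small depending on $\lambda$, the tubes of radius $5s$ around them are disjoint and isometric to $\Lambda_S\backslash(N^+\times C_{5s},g)$.

Replace each tube by $\Lambda_S\backslash(N^+\times E_{5s},g_s)$. By Proposition \ref{prop-resolve}(1) we obtain a closed Riemannian $8$-manifold $M_{\lambda,s}$. These manifolds form a smooth family over a connected set of parameters $(\lambda,s)$, so they are all diffeomorphic to one manifold $M_p$.

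The blow-down map $M_{\lambda,s}\to X_\lambda$ is a homeomorphism over the regular set. On each tube it is a map of bundles over $S$ with simply connected fibers, and so induces an isomorphism of fundamental groups. By van Kampen's theorem and Section \ref{sec-quotient},
$$\pi_1(M_p)\cong\pi_1(X)\cong H(\Z/p).$$

Now fix $\lambda$ and let $s\to0$. Since the singular set has codimension four, paths in $X_\lambda$ can be moved off it with an arbitrarily small change of length. Together with Proposition \ref{prop-resolve}(1), this gives $\diam M_{\lambda,s}\le2\diam X_\lambda$ for small $s$. The volume of $M_{\lambda,s}$ stays bounded away from zero, and outside the tubes the curvature is that of $(N,g)$. By Proposition \ref{prop-resolve}(2) and (3), for small $s$ we have
$$|\Ric|\le C,\qquad \Bigl(\frac1{\vol M_{\lambda,s}}\int_{M_{\lambda,s}}|\Rm|^q\Bigr)^{1/q}\le C .$$
Rescaling to diameter one multiplies both quantities by at most $4(\diam X_\lambda)^2$, which tends to zero with $\lambda$.
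\end{proof}

It remains to prove Proposition \ref{prop-resolve}.

\subsection{The normal connection}

\begin{lemma}\label{lem-parallel}
The complex structure $J$ is parallel for the normal connection of $N^+$.
\end{lemma}

\begin{proof}
For left-invariant fields $W\in\fn^+$ and $U,V\in\fn^-$, put $\omega_W(U,V)=\langle\nabla_WU,V\rangle$. By Koszul's formula,
$$2\omega_W(U,V)=\langle[W,U],V\rangle-\langle[U,V],W\rangle+\langle[V,W],U\rangle .$$
Writing $e^{ij}=e^i\wedge e^j$ for the dual basis, we get from (\ref{eq-brackets})
\begin{align*}
2\omega_{A_0}&=e^{23}-e^{01},& 2\omega_{B_0}&=e^{31}-e^{02},\\
2\omega_{Z_0}&=-e^{03},& 2\omega_{Z_2}&=-2e^{03}-e^{12}.
\end{align*}
Each of these forms satisfies $\omega(JU,JV)=\omega(U,V)$. So the connection form takes values in $\mathfrak u(2)$.
\end{proof}

Thus $\omega$ is a left-invariant $\mathrm U(2)$-connection over $N^+$. For a $\mathrm U(2)$-invariant metric $k$ on $E$, or on $\mathbb C^2$, let $\hat k$ be the associated connection metric on $N^+\times E$, or on $N^+\times\mathbb C^2$. It is $N^+$-invariant, and the projection to $N^+$ is a Riemannian submersion whose fibers are totally geodesic and isometric to $k$; see \cite[Chapter 9]{Be87}.

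\subsection{Proof of Proposition \ref{prop-resolve}}

Let $h_0$ be the Euclidean metric on $\mathbb C^2$. The Eguchi-Hanson metrics $h_\tau$ $(\tau>0)$ are complete, Ricci-flat and $\mathrm U(2)$-invariant metrics on $E$; see \cite{EH79} and \cite[Chapter 7]{Jo00}. The dilation $y\mapsto y/\tau$ is an isometry from $h_\tau$ to $\tau^2h_1$, and
\begin{equation}\label{eq-EH}
|\nabla^j(h_\tau-h_0)|\le C\tau^4|y|^{-4-j}\qquad(|y|\ge\tau,\ j=0,1,2).
\end{equation}

\textbf{Step 1}. We construct the metric on the fiber. Fix a smooth function $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Put $\tau=s^2$ and
$$k_s=\chi(|y|/s)\,h_\tau+\bigl(1-\chi(|y|/s)\bigr)h_0 .$$
This metric is $\mathrm U(2)$-invariant, Ricci-flat for $|y|\le s$, and flat for $|y|\ge2s$. In between, (\ref{eq-EH}) gives $|\nabla^j(k_s-h_0)|\le Cs^{4-j}$, so the curvature there is at most $Cs^2$. Hence $|\Ric(k_s)|\le Cs^2$ everywhere, and $E_{5s}$ has diameter $\le Cs$. Since $|\Rm(h_1)|=O(|y|^{-6})$, for $1\le q<2$ we have
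\begin{equation}\label{eq-Lq}
\int_{E_{5s}}|\Rm(k_s)|^q\le\tau^{4-2q}\int_E|\Rm(h_1)|^q+Cs^{4+2q}\longrightarrow0 .
\end{equation}

Let $\xi^*$ be the Killing field on $E$ generated by a unit vector $\xi\in\mathfrak u(2)$. In the metric $h_1$ we have $|\xi^*|\le C(1+|y|)$ and $|\nabla\xi^*|\le C$. By scaling and (\ref{eq-EH}),
\begin{equation}\label{eq-killing}
|\xi^*|\le Cs,\qquad|\nabla\xi^*|\le C\qquad\text{on }(E_{5s},k_s).
\end{equation}

\textbf{Step 2}. We estimate the curvature of $\hat k_s$. Its O'Neill tensor $\mathcal A$ sends a pair of horizontal vectors $W,W'$ to $-\frac12\Omega(W,W')^*$, where $\Omega$ is the curvature of $\omega$. The curvature of $N^+$, the form $\Omega$ and its covariant derivative are left-invariant, and hence bounded. By (\ref{eq-killing}), $\mathcal A$ and $\nabla\mathcal A$ are therefore bounded independently of $s$.

The fibers are totally geodesic. So by O'Neill's formulas \cite[9.28, 9.36]{Be87}, the curvature tensor of $\hat k_s$ is that of the fiber, placed in the purely vertical component, plus terms bounded by $C(|\Rm(N^+)|+|\mathcal A|^2+|\nabla\mathcal A|)$. It follows that
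\begin{equation}\label{eq-oneill}
|\Ric(\hat k_s)|\le C(1+|\Ric(k_s)|)\le C,\qquad |\Rm(\hat k_s)|\le C(1+|\Rm(k_s)|).
\end{equation}

\textbf{Step 3}. We join $\hat k_s$ to $g$. For $|y|\ge2s$ we have $\hat k_s=\hat h_0$, which is the connection metric of the normal bundle of $N^+$. Let $\beta=g-\hat h_0$, where $g$ is pulled back by the normal exponential map. This tensor is smooth near the zero section of $N^+\times\fn^-$, and is invariant under $N^+$ and under $y\mapsto-y$.

Since $N^+$ is totally geodesic, the Jacobi fields along a normal geodesic that correspond to horizontal vectors have zero initial derivative. Those that correspond to vertical vectors have zero initial value. By the Jacobi equation, the differential of the normal exponential map at $y$ thus differs from parallel translation by $O(|y|^2)$. So $\beta$ vanishes to second order along $N^+$, and by invariance
\begin{equation}\label{eq-beta}
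|\nabla^j\beta|\le C|y|^{2-j}\qquad(j=0,1,2)
\end{equation}
for small $|y|$, where norms and derivatives refer to $\hat h_0$. Define
$$g_s=\hat k_s+\bigl(1-\chi(|y|/(2s))\bigr)\beta .$$
Then $g_s=\hat k_s$ for $|y|\le2s$, and $g_s=g$ for $|y|\ge4s$. For $2s\le|y|\le5s$, (\ref{eq-beta}) shows that $g_s-\hat h_0$ is $O(s^2)$ and has bounded first and second derivatives. Hence $g_s$ is a metric for small $s$, and its curvature in this region is bounded by $C$. Together with (\ref{eq-Lq}) and (\ref{eq-oneill}), this proves (1), (2) and (3). \qed

\end{document}
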